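\documentclass{article}
\usepackage{amsmath,latexsym,amssymb}

\newtheorem{te}{Theorem}[section]
\newtheorem{de}[te]{Definition}
\newtheorem{lm}[te]{Lemma}
\newtheorem{pp}[te]{Proposition}
\newtheorem{qu}[te]{Question}
\newenvironment{proof}{\noindent{\bf Proof. }}{\hfill$\Box$\par\vspace*{2mm}}

\def\bN{{\mathbb N}}
\def\bZ{{\mathbb Z}}
\def\bR{{\mathbb R}}
\def\bQ{{\mathbb Q}}
\def\Ns{{\mathbb N}^*}
\def\vp{\varphi}
\def\wt{\widetilde}
\def\widemid{\mathrel{\widetilde{\mid}}}
\def\pos{{\rm pos}}
\def\col{{\rm col}}

\begin{document}

\begin{center}
{\huge\bf Automorphisms of the semigroup\\[2mm] of ultrafilters}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the automorphisms of the semigroup $(\beta\bN,+)$ of ultrafilters on $\bN$ and of its remainder $\Ns$, without any assumption of continuity. Our main theorem says that, once ultrafilters differing by an integer are identified, the automorphisms of $\Ns$ are exactly the maps induced by $n\mapsto\lceil\alpha n\rceil$ for real $\alpha>0$. So the automorphism group of $\Ns/\bZ$ is the multiplicative group of positive reals. It follows that the identity is the only automorphism of $(\beta\bN,+)$ that respects congruence of ultrafilters, and likewise for divisibility and for multiplication. These results are proved in ZFC. Assuming the Continuum Hypothesis, we show that $(\beta\bN,+)$ and $(\Ns,+)$ have no nontrivial automorphisms at all.
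\end{abstract}

\section{Introduction}

Addition of natural numbers extends to the set $\beta\bN$ of ultrafilters on $\bN$ by the rule
$$A\in x+y\ \Leftrightarrow\ \{n\in\bN:A-n\in y\}\in x.$$
The sets $\overline A=\{x:A\in x\}$ form a base of a compact Hausdorff topology in which every map $x\mapsto x+y$ is continuous. The nonprincipal ultrafilters form a closed subsemigroup $\Ns$. Our general reference is \cite{HS}.

Other parts of arithmetic have been carried over to $\beta\bN$ as well: multiplication, the divisibility relation $\widemid$ of \cite{So1}, and the congruence $x\equiv_my$, which says that $x$ and $y$ contain the same residue class modulo $m\in\bN$. In \cite{So2} \v Sobot defined two congruences $\equiv_w$ and $\equiv_w^s$ modulo an arbitrary ultrafilter $w$ and examined how they interact with the operations. The moduli for which the two agree were characterized by Di Nasso, Luperi Baglini, Mennuni, Pierobon and Ragosta \cite{DLM}.

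All these notions are defined by inspecting the sets that belong to an ultrafilter, that is, through the topology. In this paper we ask how much of this structure is determined by the addition alone. The natural way to measure this is to find the automorphisms of the abstract semigroup.\\

Continuous embeddings are well understood. Answering a question of van Douwen \cite{vD}, Strauss \cite{St} proved that $\Ns$ contains no topological and algebraic copy of $\beta\bN$. Hindman and Strauss \cite{HS2} showed that the only such copies of $\Ns$ in $\Ns$ are the sets $k\cdot\Ns$, and Protasov, Pym and Strauss \cite{PPS} treated remainders of other semigroups. We know of no earlier description of automorphisms that are not assumed continuous. One might expect many of them: $\Ns$ contains free groups on $2^{\mathfrak c}$ generators \cite{HS}, and under the Continuum Hypothesis (CH) the space $\Ns$ has $2^{\mathfrak c}$ autohomeomorphisms \cite{Ru}.

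The group $\bZ$ acts on $\Ns$ by translations, and the orbits form a semigroup $\Ns/\bZ$. For a real $\alpha>0$ let $g_\alpha(n)=\lceil\alpha n\rceil$. Bergelson, Hindman and Kra \cite{BHK} used functions of this kind to obtain isomorphisms between certain subsemigroups of $\beta\bN$. Each $g_\alpha$ induces an automorphism of $\Ns/\bZ$, and we prove that there are no others. Our results are the following.

\begin{itemize}
\item The automorphism group of the semigroup $\Ns/\bZ$ is isomorphic to $(\bR_{>0},\cdot)$, with $\alpha$ acting through $g_\alpha$ (Theorem \ref{main}).
\item Every automorphism of $(\beta\bN,+)$ or $(\Ns,+)$ preserves the Rudin--Keisler type of each ultrafilter (Theorem \ref{form}). An automorphism of $(\beta\bN,+)$ that preserves congruence, divisibility or multiplication is the identity (Theorem \ref{congr}).
\item Under CH, the identity is the only automorphism of $(\beta\bN,+)$ and of $(\Ns,+)$ (Theorem \ref{rigid}).
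\end{itemize}

Only the last statement uses CH. We do not know whether it holds in ZFC.\\

Section 2 collects basic facts and introduces the quotient $\Ns/\bZ$. In Section 3 we find a trace of the topology that can be expressed by addition. Section 4 uses it to show that an automorphism agrees with a continuous map on a $G_\delta$ set around each point. In Section 5 we prove that these local maps all come from a single $g_\alpha$. Section 6 returns to $\beta\bN$ and its congruences, Section 7 contains the argument under CH, and we close with some questions.\\

{\bf Notation.} $\bN=\{1,2,\dots\}$ and $\omega=\bN\cup\{0\}$. Natural numbers are identified with principal ultrafilters, and $A^*=\overline A\cap\Ns$. Since many ultrafilters will appear at once, we denote them by small letters; $i,j,k,l,m,n$ are always integers. A property holds {\it for $x$-almost all $n$} if it holds on a set from $x$. A set belongs to the tensor product $x\otimes y$ if, for $x$-almost all $n$, it contains $(n,m)$ for $y$-almost all $m$. The continuous extension of $f:\bN\to\beta\bN$ is $\wt f(x)=\lim_{n\to x}f(n)$. We use this notation also when $f$ is defined only on a set from $x$, or has another countable domain. An infinite subset of $\bN$ is {\it syndetic} if the gaps between its consecutive elements are bounded, and {\it thin} if they tend to infinity.

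\section{Ultrafilters modulo translation}

\begin{pp}\label{basic}
(\cite{HS}, Theorems 3.40 and 3.35)

(a) If the closures of two countable subsets of $\beta\bN$ intersect, then one of the sets intersects the closure of the other.

(b) If $f:\bN\to\bN$ and $\wt f(x)=x$, then $f(n)=n$ for $x$-almost all $n$.
\end{pp}

We will use (b) also in the following form. If $f,g$ map a countable set into $\bN$, $\wt f(x)=\wt g(x)$ and $g$ is injective on a set from $x$, then $f=g$ on a set from $x$. To see this, compose $f$ with a partial inverse of $g$.

For $j\in\bZ$ and $x\in\Ns$ let $j+x$ be the image of $x$ under $n\mapsto j+n$. This is a free action of $\bZ$ by homeomorphisms of $\Ns$, and $(i+x)+(j+y)=(i+j)+(x+y)$. We write $x\approx y$ if $y\in\bZ+x$. This relation is compatible with addition, and $\Ns/\bZ$ denotes the quotient semigroup. Every set $\Ns+y$ is closed and $\bZ$-invariant.

We say that $y\in\Ns$ {\it avoids} $P\subseteq\bN$ if $P\notin j+y$ for all $j\in\bZ$. A {\it $\delta$-neighborhood} of $x\in\Ns$ is a subset of $\Ns$ that includes $\bigcap_{k\in\bN}A_k^*$ for some sets $A_k\in x$. A property holds {\it near} $x$ if it holds on some $\delta$-neighborhood of $x$. The facts in the next lemma are well known.

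\begin{lm}\label{easy}
Let $x,y\in\Ns$.

(a) Every $\delta$-neighborhood of $x$ includes $A^*$ for some thin $A$.

(b) Let $S_k\subseteq\bN\times\bN$ for $k\in\bN$. For $x_1$ near $x$ and $y_1$ near $y$, the ultrafilters $x_1\otimes y_1$ and $x\otimes y$ contain the same sets $S_k$. In particular, $x_1+y_1$ can be kept within any given $\delta$-neighborhood of $x+y$.

(c) If $y$ contains a thin set, then $y\notin\Ns+\Ns$, and $(n,m)\mapsto n+m$ is injective on a set from $x\otimes y$.

(d) $y$ avoids some set that includes arbitrarily long intervals.
\end{lm}

\begin{proof}
(a) Take a thin set almost included in each of the sets $A_k$.

(b) Let $y_1$ agree with $y$ on all sections $S_{k,n}=\{m:(n,m)\in S_k\}$, and let $x_1$ agree with $x$ on all sets $\{n:S_{k,n}\in y\}$.

(c) Let $A\in y$ be thin. Distinct translates of $A$ have finite intersection, which gives the first claim. For the second, take the pairs $(n,m)$ such that $m\in A$ and $n$ is less than the gap following $m$.

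(d) Every translate of $\bigcup_k[4^k,4^k+k]$ has finite intersection with every translate of $\bigcup_k[2\cdot4^k,2\cdot4^k+k]$, so $y$ avoids one of these sets.
\end{proof}

Part (a) of the following lemma is the familiar criterion for right cancelability, see \cite{HS}, Chapter 8.

\begin{lm}\label{fibre}
Let $q\in\Ns$ and $q\notin\Ns+q$.

(a) The map $t\mapsto t+q$ is injective on $\Ns$.

(b) Let $v\in\Ns$, $q\in\Ns+v$ and $F=\{s\in\Ns:s+v=q\}$. If $w,t\in\Ns$, $w+v=t+q$ and $W\in w$, then $\{n:(\exists s\in F)\,W\in n+s\}\in t$.
\end{lm}

\begin{proof}
(a) Suppose $t_1+q=t_2+q$, with disjoint $A_1\in t_1$ and $A_2\in t_2$. By Proposition \ref{basic}(a) we may assume that $n+q\in\overline{A_2}+q$ for some $n\in A_1$. As $n\notin A_2$, we get $n+q\in\Ns+q$, a contradiction.

(b) We show that the set in question intersects every $A\in t$. The closures of $W+v$ and $A+q$ intersect. No $m+v$ belongs to $\beta\bN+q$, since this would give $q\in\Ns+v\subseteq\Ns+q$. Hence $n+q=w_1+v$ for some $n\in A$ and $w_1\in W^*$. Then $s=-n+w_1\in F$ and $W\in n+s$.
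\end{proof}

\begin{lm}\label{spectra}
Each $\wt{g_\alpha}$ induces an automorphism of $\Ns/\bZ$. This defines an embedding of $(\bR_{>0},\cdot)$ into the automorphism group of $\Ns/\bZ$.
\end{lm}

\begin{proof}
The functions $g_\alpha(n+m)-g_\alpha(n)-g_\alpha(m)$ and $g_\alpha(g_\beta(n))-g_{\alpha\beta}(n)$ are bounded and integer valued, so they are constant on a set from any given ultrafilter. Hence $\wt{g_\alpha}$ respects $\approx$, and
$$\wt{g_\alpha}(x+y)\approx\wt{g_\alpha}(x)+\wt{g_\alpha}(y),\qquad \wt{g_\alpha}(\wt{g_\beta}(x))\approx\wt{g_{\alpha\beta}}(x).$$
If $\wt{g_\alpha}(x)\approx x$ for some $x\in\Ns$, then $\alpha=1$ by Proposition \ref{basic}(b).
\end{proof}

It will be more convenient to work with ultrafilters than with their classes.

\begin{de}
A quasi-automorphism is a bijection $\vp:\Ns\to\Ns$ such that $\vp(j+x)=j+\vp(x)$ and $\vp(x+y)\approx\vp(x)+\vp(y)$ for all $j\in\bZ$ and $x,y\in\Ns$.
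\end{de}

Every automorphism of $\Ns/\bZ$ is induced by a quasi-automorphism: choose the value at one point of each class and extend by translation. If $\vp$ is a quasi-automorphism then so is $\vp^{-1}$, and $\vp[\Ns+y]=\Ns+\vp(y)$. Until the end of Section 5, $\vp$ is an arbitrary quasi-automorphism.

\section{Sets seen by an ultrafilter}

For $P\subseteq\bN$ and $y\in\Ns$ let $P/y=\{n\in\bN:P\in n+y\}$. Then $P\in x+y$ if and only if $P/y\in x$, and $P/(x+y)=(P/y)/x$. If subsets of $\bN$ are regarded as 0-1 sequences, $P/y$ is the limit along $y$ of the shifts of $P$.

\begin{de}
$y\in\Ns$ sees $P$ if $P/y$ is infinite. $\Delta(P)$ is the set of all $y\in\Ns$ such that $P/y$ is infinite but not syndetic.
\end{de}

Thus $y$ sees $P$ if and only if $\overline P$ intersects $\Ns+y$. Also, $y\in\Delta(P)$ if and only if $y$ sees $P$ and some element of $\Ns+y$ does not. Both properties are $\bZ$-invariant. Since $P/y_1=P/y$ for $y_1$ near $y$, both are also constant near every point.

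We compare the sets $\Delta(P)$ with sets defined by addition only. For $u\in\Ns$ let
$$D(u)=\{y\in\Ns:u\in\Ns+y+u\}.$$

\begin{lm}\label{compare}
Let $y\in\Ns$.

(a) If $y\notin D(u)$, there is a set $P$ not seen by $y$ such that $D(u)\subseteq\Delta(P)$.

(b) If $y$ does not see $P$, there is $u\in\Ns$ such that $y\notin D(u)$ and $\Delta(P)\subseteq D(u)$.
\end{lm}

\begin{proof}
(a) Choose $U\in u$ with $\overline U\cap(\Ns+y+u)=\emptyset$ and let $P=U/u$. An ultrafilter $z$ sees $P$ exactly when $\overline U$ intersects $\Ns+z+u$. So $y$ does not see $P$. If $u=x+z+u$ with $x\in\Ns$, then $z$ sees $P$ and $y+x+z$ does not. Hence $z\in\Delta(P)$.

(b) If $P$ is finite then $\Delta(P)=\emptyset$, so by Lemma \ref{easy}(d) we may assume that $P$ is infinite. Translating $y$, we may also assume $P/y=\emptyset$. Let $d(n)$ be the distance from $n$ to the least element of $P$ greater than $n$. Then $\wt d(y)$ is nonprincipal and $\wt d(n+y)=-n+\wt d(y)$ for $n\in\bN$.

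Call a set {\it universal} if its characteristic sequence contains every finite 0-1 word. By Lemma \ref{easy}(d), $\wt d(y)$ avoids some universal set $B$. Let $C=d^{-1}[B]$. Then $C/y=\emptyset$. On each gap of $P$ the set $C$ is a reversed initial segment of $B$. The gaps of $P$ are unbounded, so $C$ is universal. In the same way, if $z\in\Delta(P)$, then $C/z$ is a reversed initial segment of $B$ on each gap of $P/z$, so $C/z$ is universal.

If $C_1$ is universal, every subset of $\bN$ has the form $C_1/x$ with $x\in\Ns$. Therefore $S=\{x\in\Ns:C/x=C\}$ is a nonempty closed subsemigroup. Take $u$ in a minimal left ideal of $S$. For every $x\in\Ns$ we have $C/(x+y+u)=\emptyset$, so $y\notin D(u)$. If $z\in\Delta(P)$, choose $x\in\Ns$ with $(C/z)/x=C$. Then $x+z\in S$, and by minimality $u\in S+x+z+u$. So $z\in D(u)$.
\end{proof}

Clearly $\vp[D(u)]=D(\vp(u))$. Applying first (b) and then (a), we obtain our basic tool.

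\begin{lm}\label{transfer}
If $y$ does not see $P$, there is a set $P'$ not seen by $\vp(y)$ such that $\vp[\Delta(P)]\subseteq\Delta(P')$.
\end{lm}

If $\Delta(Q)\neq\emptyset$, some ultrafilter does not see $Q$. So every set $\vp[\Delta(Q)]$ is included in a set of the form $\Delta(Q')$. On such sets $\vp$ has a weak continuity property.

\begin{lm}\label{weak}
Let $y\in\Ns$ and $Q\subseteq\bN$, and assume that $\vp(y)$ does not see $P'$. There are countably many sets $R_k$, not seen by $y$, such that whenever $z\in\Delta(Q)$ sees none of them, $\vp(z)$ does not see $P'$.
\end{lm}

\begin{proof}
Let $\vp[\Delta(Q)]\subseteq\Delta(Q')$. Put $P_0'=P'$ and $P_k'=Q'\cap(P'+\{0,\dots,k\})$ for $k\in\bN$. None of these sets is seen by $\vp(y)$. Lemma \ref{transfer}, applied to $\vp^{-1}$, gives sets $R_k$ not seen by $y$ with $\vp^{-1}[\Delta(P_k')]\subseteq\Delta(R_k)$.

Suppose that $z\in\Delta(Q)$ and that $z'=\vp(z)$ sees $P'$. If $P'/z'$ is not syndetic, then $z'\in\Delta(P_0')$. Otherwise, for large $k$, the set $P_k'/z'$ differs from $Q'/z'$ by a finite set, so $z'\in\Delta(P_k')$. In either case $z$ sees some $R_k$.
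\end{proof}

\begin{lm}\label{open}
Let $x,w\in\Ns$, $z=x+w$ and $B\in z$. Assume that $z$ does not see $B$ and that $z\in\Delta(Q)$ for some $Q$. Then $\vp^{-1}(y')$ sees $B$ for all $y'$ near $\vp(w)$.
\end{lm}

\begin{proof}
We have $w\in\Delta(B)$. By Lemma \ref{transfer} there is $P'$ not seen by $\vp(z)$ with $\vp(w)\in\Delta(P')$. By the same lemma there is $P$ not seen by $z$ with $\vp^{-1}[\Delta(P')]\subseteq\Delta(P)$. Hence $y=\vp^{-1}(y')$ sees $P$ whenever $y'$ is near $\vp(w)$.

Choose $n_0$ so that $P\notin n+z$ for $n\geq n_0$. Let $R$ be the set of those $m$ for which the greatest element of $(P\cup(B+n_0))\cap[1,m]$ exists and belongs to $P$. Since $B+n_0\in n_0+z$, we have $R\notin n+z$ for $n\geq n_0$. So $z$ does not see $R$. On the other hand, if $y$ sees $P$ but not $B$, then $R/y$ is cofinite, and so $x+y$ sees $R$.

It remains to show that $x+y$ does not see $R$ when $y'$ is near $\vp(w)$. Choose $Q'$ with $\vp(z)\in\Delta(Q')$, and apply Lemma \ref{weak} to $\vp^{-1}$, $\vp(z)$, $Q'$ and $R$. We get a $\bZ$-invariant $\delta$-neighborhood $Z$ of $\vp(z)$ such that no element of $\vp^{-1}[Z]$ sees $R$. It is also a $\delta$-neighborhood of $\vp(x)+\vp(w)$. By Lemma \ref{easy}(b), for $y'$ near $\vp(w)$ we have $\vp(x)+y'\in Z$, that is, $\vp(x+y)\in Z$.
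\end{proof}

\section{Local continuity}

The plan of this section is to attach to each $t\in\Ns$ an ultrafilter $w$ that carries two copies of $t$: one in the lowest decimal digits of its numbers, and one as a ``color'' of the highest digits. The first copy is recovered from an equation $w+v=t+q$. The second is recovered from closed sets that $\vp$ has to respect. Comparing the two will give continuity. The construction depends on $\vp$.

The digit {\it at position} $p$ is the coefficient of $10^p$. Let $Q_i$ be the set of natural numbers all of whose digits are at most $i$. If $z\in Q_4^*$, then $Q_5/z$ contains all powers of 10. For each $p$ it also misses an interval of length $10^p$, consisting of numbers $n$ for which the digit of $n+z$ at position $p$ is 9. Hence
\begin{equation}\label{digits}
Q_4^*\subseteq\Delta(Q_5).
\end{equation}

Fix an idempotent $e$ containing all the sets $Q_1\cap10^k\bN$ (\cite{HS}, Lemma 5.11). Its image $2e$ under doubling is also idempotent. So $y_0=2e+e$ satisfies $y_0\in\Ns+y_0$, and therefore $\vp(y_0)\in\Ns+\vp(y_0)$. It follows that $y_0$ and $\vp(y_0)$ avoid every set they do not see.

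The {\it profile} of a number is the word obtained by reading its digits from the highest one, deleting the zeros, and then replacing each run of equal digits with a single digit. If the profile of $m$ begins with $1(32)^i1$ for some $i\geq1$, we put $\iota(m)=i$. Let
$$P=\{m:\iota(m)\mbox{ is defined and }m-\iota(m)\in Q_5\}.$$
For each $n$, the profile of $(n+y_0)$-almost every number begins with $12$. So $y_0$ does not see $P$.

\begin{lm}\label{test}
There are a set $P'$ and sets $R_k$ ($k\in\bN$) such that $y_0$ avoids every $R_k$ and:

(a) $\vp(z)$ sees $P'$ for every $z\in\Delta(P)$;

(b) $\vp(z)$ avoids $P'$ for every $z\in Q_4^*$ that sees none of the sets $R_k$.
\end{lm}

\begin{proof}
Lemma \ref{transfer} gives a set $P'$ that satisfies (a) and is avoided by $y'=\vp(y_0)$. If $P'$ is finite, (b) is trivial. Otherwise let $d(n)$ be the distance from $n>\min P'$ to the greatest element of $P'$ less than $n$. Then $\wt d(y')$ is nonprincipal and $\wt d(n+y')=n+\wt d(y')$. Choose an infinite set $T$ avoided by $\wt d(y')$. Then $y'$ does not see $P''=P'\cup d^{-1}[T]$.

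Any $z'$ that does not see $P''$ avoids $P'$. Indeed, otherwise there is a greatest $j\in\bZ$ with $P'\in j+z'$, and then $P''\in n+j+z'$ for all $n\in T$. Now apply Lemma \ref{weak} to $y_0$, $Q_5$ and $P''$, and use (\ref{digits}).
\end{proof}

Fix a function $\gamma:\bN\to\bN$ that takes each value infinitely often. As usual, $FS$ denotes the set of nonempty finite sums of distinct terms of a sequence.

\begin{lm}\label{blocks}
There are natural numbers $p_1<p_2<\dots$ and $a_j,r_j$ ($j\in\bN$) such that:

(1) the nonzero digits of $a_j$ and $r_j$ are at positions strictly between $p_j$ and $p_{j+1}$;

(2) $a_j/2\in Q_1$, $r_j\in Q_1$, and the profile of $a_j+r_j$ is $(32)^{\gamma(j)}1$;

(3) $m+a_j+r\notin R_1\cup\dots\cup R_j$ whenever $0\leq m<10^{p_j+1}$ and $r\in FS(r_l:l>j)$.
\end{lm}

\begin{proof}
This is a Galvin--Glazer recursion, with auxiliary sets $U_j\in e$. Start with $p_1=1$ and $U_1=\bN$. Given $p_j$ and $U_j$, let $W$ be the set of all $n$ such that $m+n\notin R_1\cup\dots\cup R_j$ for $0\leq m<10^{p_j+1}$. Then $W\in y_0$, so
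$$V=\{n\in U_j\cap Q_1\cap10^{p_j+1}\bN:U_j-n\in e\mbox{ and }W-2n\in e\}\in e.$$
Let $i=\gamma(j)$. Since $e$ is idempotent and contains all sets $10^k\bN$, there are $n_0,\dots,n_{2i}$ with all finite sums in $V$, such that the nonzero digits of each lie above those of the previous one. Put
$$a_j=2(n_1+n_2+\dots+n_{2i}),\qquad r_j=n_0+n_2+n_4+\dots+n_{2i},$$
and $U_{j+1}=U_j\cap(U_j-r_j)\cap(W-a_j)\in e$. Choose $p_{j+1}$ above all positions used so far. Conditions (1) and (2) are clear. By induction on the number of summands, $FS(r_l:l>j)\subseteq U_{j+1}$ for all $j$, and this gives (3).
\end{proof}

For $n\in\bN$ let $E_n$ be the set of all numbers
\begin{equation}\label{word}
m=4\cdot10^{p_j}+\sum_{l\in H}a_l,\qquad H\subseteq\bN\mbox{ finite and nonempty},\quad j=\min H\geq n.
\end{equation}
We call $\max H$ the {\it top index} of $m$, and put $\col(m)=\gamma(\max H)$. Let
$$E^+=\{n+m:n\in\bN,\ m\in E_n\}.$$
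In such a sum $n\leq p_j$, so the highest digit 4 separates the digits of $n$ from those of $m$. Thus the sum determines $n$ and $m$, and $E^+\cap E_1=\emptyset$. On $E^+$ we define $\pos(n+m)=n$ and $\col(n+m)=\col(m)$.

Consider the compact semigroup $S=\bigcap_n\overline{FS(a_l:l\geq n)}$. For each $i\in\bN$, the elements of $S$ that contain $\{\sum_{l\in H}a_l:\gamma(\max H)=i\}$ form a nonempty left ideal. Fix a minimal right ideal of $S$ and an element $v$ in it. By \cite{HS}, Theorem 2.7, this right ideal contains an idempotent $u_i$ from the $i$-th left ideal. It then equals $u_i+S$, so $u_i+v=v$. Choose $c\in\Ns$ containing $\{4\cdot10^{p_j}+a_j:j\in\bN\}$, and let
$$q=c+v,\qquad F=\{s\in\Ns:s+v=q\},\qquad\Omega=\{w\in\Ns:w+v\in\Ns+q\}.$$

The ultrafilter $q$ contains all the sets $E_n$. So every element of $\Ns+q$ contains $E^+$, and $q\notin\Ns+q$. By Lemma \ref{fibre}(a), for $w\in\Omega$ there is a unique $\pi(w)\in\Ns$ such that $w+v=\pi(w)+q$. Note that $\Omega$ is a $\bZ$-invariant left ideal. Finally, let $\Omega_0$ be the set of all $w\in\Omega$ that contain $\{m\in E^+:\pos(m)=\col(m)\}$.

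\begin{lm}\label{omega}
(a) Every $s\in F$ contains all the sets $E_n$.

(b) Every $w\in\Omega$ contains $E^+$, and $\wt{\pos}(w)=\pi(w)$.

(c) $\pi[\Omega_0]=\Ns$.
\end{lm}

\begin{proof}
(a) For $s$-almost all $m$ we have $E_n-m\in v$. For such an $m$, choose $k$ with $m<10^{p_k}$ and $m'\in FS(a_l:l\geq k)$ with $m+m'\in E_n$. Then $m$ is the part of $m+m'$ below position $p_k$. This part contains the digit 4, so $m\in E_n$.

(b) Let $A\in\pi(w)$. By (a), the set $\bigcup_{n\in A}(n+E_n)$ belongs to $n+s$ for all $n\in A$ and $s\in F$. By Lemma \ref{fibre}(b), its complement does not belong to $w$.

(c) We have $c+u_n\in F$ and $\wt{\col}(c+u_n)=n$. So for $t\in\Ns$ the ultrafilter $w=\lim_{n\to t}(n+c+u_n)$ satisfies $w+v=t+q$ and belongs to $\Omega_0$.
\end{proof}

\begin{lm}\label{graph}
Let $w\in\Omega_0$. Every element of $\vp[\Omega]$ near $\vp(w)$ belongs to $\vp[\bZ+\Omega_0]$.
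\end{lm}

\begin{proof}
Let $d=\pos-\col$, a function from $E^+$ to $\bZ$. For $y\in\Omega$ and $j\in\bZ$ we have $d(j+m)=j+d(m)$ for $y$-almost all $m$. Indeed, by Lemma \ref{omega}(b) almost all $m$ satisfy $m,j+m\in E^+$ and $\pos(m)>|j|$, and then adding $j$ changes only digits below the highest 4. In particular, $y\in\bZ+\Omega_0$ if and only if $d$ is constant on a set from $y$.

Let $A=\{2^k:k\in\bN\}$ and $B=d^{-1}[A]$. Since $A$ is thin, $B/y$ has at most one element for $y\in\Omega\setminus(\bZ+\Omega_0)$. Take $x\in A^*$ and $z=x+w\in\Omega$. Then $\wt d(z)=x$. So $B\in z$ and $z$ does not see $B$. For $Q=d^{-1}[A+A]$ we have $Q/z=(A+A)/x=A$, so $z\in\Delta(Q)$. Now Lemma \ref{open} applies.
\end{proof}

For $B\subseteq\bN$ let $F_B=\{s\in F:B\in\wt{\col}(s)\}$.

\begin{lm}\label{color}
If $w\in\Omega_0$ and $\vp(w)$ is in the closure of $\bZ+\vp[F_B]$, then $B\in\pi(w)$.
\end{lm}

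\begin{proof}
Assume $B\notin\pi(w)$. The set $J=\{j:\gamma(j)\notin B\}$ is infinite. Let $b_k=\sum_{j\in J,\,j\leq k}r_j$, and let $x\in\Ns$ contain $\{b_k:k\in J\}$.\\

\underline{Claim 1.} If $s\in F_B$, then $s+x\in Q_4^*$ and $s+x$ sees none of the sets $R_i$.

{\it Proof of Claim 1.} Fix $n,i\in\bN$. For $s$-almost all $m$, the number $m$ has the form (\ref{word}) with top index $l\geq\max\{n,i\}$, and $l\notin J$. Let $k\in J$ and $k>l$. By (1) and (2) of Lemma \ref{blocks}, $m+b_k\in Q_4$. Moreover
$$n+m+b_k=(n+m-a_l+b_l)+a_l+(b_k-b_l).$$
The number $m-a_l+b_l$ is in $Q_4$ and has no nonzero digit above position $p_l$. So the first summand is less than $10^{p_l+1}$. The last summand is in $FS(r_j:j>l)$. By (3) of Lemma \ref{blocks}, the sum is not in $R_i$. Thus $R_i\notin n+s+x$.\\

\underline{Claim 2.} $w+x\in\Delta(P)$.

{\it Proof of Claim 2.} Fix $n\in\bN$. By Lemma \ref{omega}(b), $w$-almost every number has the form $i+m$, where $i>n$, $i\notin B$, $m\in E_i$ and $\col(m)=i$. The top index $l$ of $m$ then belongs to $J$. For $k\in J$ with $k>l$, the profile of $n+i+m+b_k$ begins with $1(32)^i1$: the first 1 comes from $b_k-b_l$, and the rest from $a_l+r_l$. Hence
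$$n+i+m+b_k\in P\ \Leftrightarrow\ n+m+b_k\in Q_5.$$
So $P/(w+x)=Q_5/z$, where $z$ is the image of $w\otimes x$ under $(i+m,b_k)\mapsto m+b_k$. As $z\in Q_4^*$, the claim follows from (\ref{digits}).\\

The set $\{y\in\Ns:y+\vp(x)\mbox{ avoids }P'\}$ is closed and $\bZ$-invariant. By the two Claims and Lemma \ref{test}, it includes $\vp[F_B]$ and does not contain $\vp(w)$.
\end{proof}

\begin{te}\label{local}
For every quasi-automorphism $\psi$ and every $t\in\Ns$ there is $h:\bN\to\beta\bN$ such that $\psi(y)\approx\wt h(y)$ for all $y$ near $t$.
\end{te}

\begin{proof}
Carry out the construction above for $\vp=\psi^{-1}$. Let $v'=\vp(v)$, $q'=\vp(q)$ and $F'=\{s\in\Ns:s+v'=q'\}$. Then $q'\in\Ns+v'$, $q'\notin\Ns+q'$ and $\emptyset\neq F'\subseteq\bZ+\vp[F]$.

Choose $w\in\Omega_0$ with $\pi(w)=\psi(t)$. Some translate $w'$ of $\vp(w)$ satisfies $w'+v'=t+q'$. By Lemma \ref{graph} there are sets $\bN=W_0\supseteq W_1\supseteq\dots$ in $w'$ such that
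\begin{equation}\label{nbhd}
\vp[\Omega]\cap\bigcap_kW_k^*\subseteq\vp[\bZ+\Omega_0].
\end{equation}
By Lemma \ref{fibre}(b), the sets $A_k=\{n:(\exists s\in F')\,W_k\in n+s\}$ belong to $t$. For $n\in\bN$ take the greatest $k\leq n$ with $n\in A_k$, and choose $s_n'\in F'$ with $W_k\in n+s_n'$. Let $s_n\in F$ satisfy $s_n'\approx\vp(s_n)$, and put $h(n)=\wt{\col}(s_n)$.

Let $y\in\bigcap_kA_k^*$ and $z=\lim_{n\to y}(n+s_n')$. Then $z$ contains all the sets $W_k$, and $z+v'=y+q'$. Therefore $\psi(z)+v\approx\psi(y)+q$, so $\psi(z)\in\Omega$. By (\ref{nbhd}) there is $w_0\in\Omega_0$ with $\vp(w_0)\approx z$, and $\pi(w_0)\approx\psi(y)$.

If $B\in\wt h(y)$, then $s_n\in F_B$ for $y$-almost all $n$. So $z$, and with it $\vp(w_0)$, lies in the closure of $\bZ+\vp[F_B]$. By Lemma \ref{color}, $B\in\pi(w_0)$. Thus $\wt h(y)=\pi(w_0)\approx\psi(y)$.
\end{proof}

\section{Linearity}

We first show that the functions $h$ from Theorem \ref{local} can be taken with values in $\bN$.

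\begin{lm}\label{shift}
Let $h:\bN\to\beta\bN$, $x\in\Ns$, and $\wt h(y)\approx y$ for all $y$ near $x$. Then there is $j\in\bZ$ such that $h(n)=n+j$ for $x$-almost all $n$.
\end{lm}

\begin{proof}
Suppose not. Then there is a thin set $A$ such that $\wt h(y)\approx y$ on $A^*$ and each equation $h(n)=n+j$ has finitely many solutions in $A$. Since $\wt h[A^*]\subseteq\Ns$, each natural number is a value of $h$ at only finitely many points of $A$. After removing finitely many points from $A$, we can choose disjoint intervals $I_n$ centered at $n\in A$, with lengths tending to infinity, such that $h(n)\notin I_n$. For $C\subseteq A$ write $I_C=\bigcup_{n\in C}I_n$.

Starting with $A_0=A$, choose $n_k\in A_{k-1}$ with $h(n_k)\notin\bigcup_{i<k}I_{n_i}$, and then an infinite $A_k\subseteq A_{k-1}\setminus\{n_k\}$ with $I_{A_k}\notin h(n_k)$. (One of any two disjoint infinite subsets will do.) For $C=\{n_k:k\in\bN\}$ we get $I_C\notin h(n)$ for all $n\in C$. If $y\in C^*$, then $I_C$ belongs to all translates of $y$ but not to $\wt h(y)$, a contradiction.
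\end{proof}

\begin{lm}\label{germs}
For every $x\in\Ns$ there is $\sigma_x:\bN\to\bN$, injective on a set from $x$, such that $\vp(y)\approx\wt{\sigma_x}(y)$ for all $y$ near $x$.
\end{lm}

\begin{proof}
Theorem \ref{local} gives a function $h$ for $\vp$ at $x$, and a function $g$ for $\vp^{-1}$ at $x'=\wt h(x)$. Near $x$ we have $\wt g(\wt h(y))\approx y$. By Lemma \ref{shift}, there is $j$ such that $\wt g(h(n))=n+j$ for $x$-almost all $n$. In particular $g(m)$ is a natural number greater than $j$ for $x'$-almost all $m$. Subtracting $j$ from these values, we may assume that $j=0$, and so $\wt g(x')=x$.

Now $\wt h(\wt g(y))\approx y$ near $x'$. By Lemma \ref{shift} again, $h(g(m))\in\bN$ for $x'$-almost all $m$. Hence $h(n)\in\bN$ and $g(h(n))=n$ on a set from $x$. Let $\sigma_x$ agree with $h$ on this set.
\end{proof}

We choose $\sigma_x$ for one $x$ in each $\approx$-class and translate it to the other points of the class. So we may assume that $\sigma_{j+x}(j+n)=\sigma_x(n)$ for all large $n$.

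\begin{lm}\label{additive}
For all $x,y\in\Ns$ the function $\sigma_{x+y}(n+m)-\sigma_x(n)-\sigma_y(m)$ is constant on a set from $x\otimes y$.
\end{lm}

\begin{proof}
Let $f(n,m)=\sigma_{x+y}(n+m)$ and $g(n,m)=\sigma_x(n)+\sigma_y(m)$. By Lemma \ref{easy}(b), for $y_1$ near $y$ the ultrafilters $x\otimes y_1$ and $x\otimes y$ contain the same level sets of $f-g$, and
$$\wt f(x\otimes y_1)\approx\vp(x+y_1)\approx\wt{\sigma_x}(x)+\wt{\sigma_y}(y_1)=\wt g(x\otimes y_1).$$
By Lemma \ref{easy}(a) we can choose $y_1$ containing a set on which $\sigma_y$ is injective and has a thin image. Then $g$ is injective on a set from $x\otimes y_1$, by Lemma \ref{easy}(c). By the remark after Proposition \ref{basic}, $f-g$ is constant on a set from $x\otimes y_1$. So one of its level sets belongs to $x\otimes y$.
\end{proof}

For integer valued functions we write $f\simeq_xg$ if $f-g$ is defined and constant on a set from $x$.

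\begin{lm}\label{linear}
There is a real $\alpha>0$ such that $\sigma_x\simeq_xg_\alpha$ for all $x\in\Ns$.
\end{lm}

\begin{proof}
Let $M$ be a minimal left ideal of $\beta\bN$. It is a closed $\bZ$-invariant subset of $\Ns$, and $\{n:n+y\in V\}$ is syndetic for every $y\in M$ and every nonempty relatively open $V\subseteq M$. Fix $z\in M$, and let $\sigma=\sigma_z$ and
$$O=\{y\in M:\sigma\simeq_y\sigma_y\}.$$
Then $z\in O$. For $y\in M$ we have $n+y\in O$ if and only if $\sigma(n+\cdot)\simeq_y\sigma_y$. If $\sigma(n+m)-\sigma(m)$ has the same value for $y$-almost all $m$, we denote this value by $c(n,y)$; otherwise $c(n,y)$ is undefined. Each set $\{y\in M:c(n,y)=k\}$ is clopen in $M$. Lemma \ref{additive} gives, for $x\in\Ns$ and $y\in M$:
\begin{equation}\label{star}
\begin{array}{l}
\mbox{if }x+y\in O\mbox{, then }n+y\in O\mbox{ for }x\mbox{-almost all }n;\\
\mbox{if }x+y\in O\mbox{ and }y\in O\mbox{, then }c(\cdot,y)\simeq_x\sigma_x.
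\end{array}
\end{equation}

\underline{Claim 1.} For every $y\in M$ there is $U_y\in z$ such that $n+y\in O$ for all but finitely many $n\in U_y/y$.

{\it Proof of Claim 1.} Let $A=\{n:n+y\notin O\}$. By (\ref{star}), $z$ is not in the compact set $A^*+y$. Choose $U_y\in z$ with $\overline{U_y}\cap(A^*+y)=\emptyset$. Then $A\cap(U_y/y)$ is finite.\\

Let $U=U_z$. For every $y\in M$ the set $S(y)=\{n:n+y\in O\cap\overline U\}$ is syndetic, since it almost includes $(U\cap U_y)/y$.\\

\underline{Claim 2.} $O$ has nonempty interior in $M$.

{\it Proof of Claim 2.} For $y\in M$ and $k\in\bN$, let $A_k(y)$ be the set of all $n$ for which there are $i,j\in\{1,\dots,k\}$ such that $U\in n+i+y$, and the numbers $c(n+i,y)$ and $c(n+j,z)$ are defined and differ by at most $k$. The set
$$M_k=\{y\in M:n\in A_k(y)\mbox{ for all }n\geq k\}$$
is closed, since for each $n$ the condition defines a finite union of clopen sets. We show that $O=\bigcup_kM_k$. As the translates of $O$ cover $M$, the claim will then follow from the Baire category theorem.

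Let $y\in O$. For $x\in\Ns$ choose $i\in S(x+y)$ and $j\in S(x+z)$. By (\ref{star}), $c(i+\cdot,y)\simeq_x\sigma_x\simeq_xc(j+\cdot,z)$. Also $U\in n+i+y$ for $x$-almost all $n$. So $A_k(y)\in x$ for some $k$. The sets $A_k(y)$ increase with $k$, so by compactness of $\Ns$ one of them is cofinite. Hence $y\in M_k$ for large $k$.

Conversely, let $y\in M_k$. The set $S'=\{n\in U/y:c(n,y)\mbox{ is defined}\}$ is syndetic. Choose $l$ so that any $l$ consecutive natural numbers include an element of $S(y)$ and an element of $S'$. Let $V$ be the set of those $y_1\in M$ such that $\sigma(i+\cdot)\simeq_{y_1}\sigma(j+\cdot)$ for all $i,j\leq l$ from $U/y_1$. This set is open in $M$, and by Claim 1 it contains $n+z$ for large $n$. Hence $n+y\in V$ for some $n$. Choose $i,j\in\{1,\dots,l\}$ with $n+i\in S(y)$ and $n+j\in S'$. Then
$$\sigma_y\simeq_y\sigma(n+i+\cdot)\simeq_y\sigma(n+j+\cdot)\simeq_y\sigma,$$
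so $y\in O$. This proves Claim 2.\\

Choose $B$ with $\emptyset\neq M\cap\overline B\subseteq O$, and let $i(m)$ be the least $i\in\bN$ with $m+i\in B$. For $y\in M$ this function has a constant value $i$ on a set from $y$, and $i+y\in O$. So if we replace $\sigma$ with the function $m\mapsto\sigma(m+i(m))$, and redefine $O$ and $c$ accordingly, we get $O=M$. Now $c(n,y)$ is always defined and is continuous in $y$. Statement (\ref{star}) used only the definitions of $O$ and $c$, so
\begin{equation}\label{all}
c(\cdot,y)\simeq_x\sigma_x\quad\mbox{for all }x\in\Ns\mbox{ and }y\in M.
\end{equation}

Let $f(n)=c(n,z)$. By (\ref{all}) and compactness of $\Ns$, the function $c(\cdot,y)-f$ is bounded for each $y\in M$. By the Baire category theorem, one bound works for all $y$ in a nonempty open subset of $M$. Since $c(n,m+z)=f(m+n)-f(m)$, the expression
$$f(m+n)-f(m)-f(n)$$
is bounded for $n\in\bN$ and $m$ in a syndetic set. The increments $f(m+1)-f(m)=c(1,m+z)$ are bounded by continuity. So the expression is bounded in absolute value, say by $K$, for all $m,n\in\bN$.

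Now $f+K$ is subadditive and $f-K$ is superadditive. By Fekete's lemma, $\alpha=\lim f(n)/n$ exists and $|f(n)-\alpha n|\leq K$ for all $n$. Hence $\sigma_x\simeq_xf\simeq_x\lceil\alpha\,\cdot\,\rceil$ for every $x\in\Ns$. Since $\sigma_x$ is positive, and injective on a set from $x$, we have $\alpha>0$.
\end{proof}

By Lemmas \ref{germs} and \ref{linear}, $\vp(x)\approx\wt{g_\alpha}(x)$ for all $x\in\Ns$. Together with Lemma \ref{spectra} this proves the main result.

\begin{te}\label{main}
Every automorphism of the semigroup $\Ns/\bZ$ is induced by $n\mapsto\lceil\alpha n\rceil$ for a unique real $\alpha>0$. The automorphism group of $\Ns/\bZ$ is isomorphic to $(\bR_{>0},\cdot)$.
\end{te}

\section{Automorphisms and congruence}

The only element of $\beta\bN$ that is not a sum is 1. So an automorphism of $(\beta\bN,+)$ fixes $\bN$ pointwise and restricts to an automorphism of $(\Ns,+)$. To cover all automorphisms of $\Ns$, we need to recognize $\approx$ without the help of the integers. Recall that taking residues modulo $m$ is a homomorphism on $\beta\bN$.

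\begin{lm}\label{define}
For $x,y\in\Ns$, $x\approx y$ holds if and only if for every $a\in\Ns$ there is $b\in\Ns$ such that $\Ns+a=\Ns+b$ and $a+x=b+y$.
\end{lm}

\begin{proof}
If $x=j+y$, take $b=j+a$. For the converse let $A=\{n!:n\in\bN\}$ and $a\in A^*$, and let $b$ be as in the statement. By Proposition \ref{basic}(a), applied to $\bN+a$ and $\bN+b$, we have $a\approx b$, $a\in\Ns+b$ or $b\in\Ns+a$. The second case contradicts Lemma \ref{easy}(c). In the third case $b=t+a$ and $a+a\in\Ns+t+a$. Then $a\in\Ns+t$ by Lemma \ref{fibre}(a), which is again impossible.

So $a\approx b$, and $a+x=a+y_1$ for some $y_1\approx y$. In particular $x\equiv_my_1$ for all $m$. By Proposition \ref{basic}(a) and symmetry, we may assume that $n+x=a_1+y_1$ with $n\in A$ and $a_1\in\overline A$. Then $a_1\equiv_mn$ for all $m$, so $a_1\notin A^*$. Hence $x\approx y_1$.
\end{proof}

For real $\alpha$ let $\chi_\alpha:\beta\bN\to\bR/\bZ$ be the continuous extension of $n\mapsto\alpha n+\bZ$. It is a homomorphism (\cite{HS}, Corollary 4.22).

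\begin{te}\label{form}
Let $\Phi$ be an automorphism of $(\Ns,+)$.

(a) There are $\alpha>0$ and $\kappa:\Ns\to\bZ$ such that $\Phi(x)=\kappa(x)+\wt{g_\alpha}(x)$ for all $x$.

(b) $\Phi(x)$ is Rudin--Keisler equivalent to $x$ for all $x$.

(c) The function $h(x)=\kappa(x)+\lim_{n\to x}(\lceil\alpha n\rceil-\alpha n)$ is a homomorphism from $\Ns$ to $\bR$, equal to $-\chi_\alpha$ modulo $\bZ$. If $h=0$, then $\Phi$ is the identity.
\end{te}

\begin{proof}
(a) By Lemma \ref{define}, $\Phi$ induces an automorphism of $\Ns/\bZ$. Apply Theorem \ref{main}.

(b) If $m\geq1/\alpha$, then $g_\alpha$ is injective on each residue class modulo $m$.

(c) Write $\theta(x)=\lim_{n\to x}(\lceil\alpha n\rceil-\alpha n)$. The value of $g_\alpha(n+m)-g_\alpha(n)-g_\alpha(m)$ on a set from $x\otimes y$ is $\theta(x+y)-\theta(x)-\theta(y)$. So $\Phi(x+y)=\Phi(x)+\Phi(y)$ says exactly that $h(x+y)=h(x)+h(y)$. The statement modulo $\bZ$ is clear. If $h=0$, then $\alpha n\to0$ in $\bR/\bZ$, so $\alpha\in\bN$ and $\kappa=0$. Then every $\Phi(x)$ contains $\alpha\bN$. As $\Phi$ is onto, $\alpha=1$.
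\end{proof}

In particular, the classes of P-points and of selective ultrafilters are preserved by all automorphisms of the semigroup.

\begin{te}\label{congr}
An automorphism of $(\beta\bN,+)$ that preserves $\equiv_m$ for all $m\in\bN$ is the identity. Consequently, none of the structures
$$(\beta\bN,+,\equiv),\qquad(\beta\bN,+,\equiv^s),\qquad(\beta\bN,+,\widemid),\qquad(\beta\bN,+,\cdot)$$
has a nontrivial automorphism. Here $\equiv$ and $\equiv^s$ are the ternary relations $x\equiv_wy$ and $x\equiv_w^sy$.
\end{te}

\begin{proof}
Let $\Phi$ be such an automorphism, with $\alpha$ and $\kappa$ as in Theorem \ref{form}. Since $\Phi$ fixes $\bN$, we have $\Phi(x)\equiv_mx$ for all $m$. So in the profinite completion $\widehat\bZ$,
$$\lim_{n\to x}(g_\alpha(n)-n)=-\kappa(x)\quad\mbox{for all }x\in\Ns.$$
Hence the closure of $T=\{g_\alpha(n)-n:n\in\bN\}$ in $\widehat\bZ$ is included in $\bZ$. If $\alpha\neq1$, finitely many translates of $T$ cover $\bN$ or $-\bN$. Then finitely many translates of its closure cover the uncountable group $\widehat\bZ$, which is impossible. So $\alpha=1$ and $\kappa=0$.

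For $m\in\bN$ both congruences modulo an ultrafilter reduce to $\equiv_m$ (\cite{So2}, Lemmas 4.3 and 5.5). Each of the conditions $m\widemid x$ and $x\in m\cdot\beta\bN$ is equivalent to $m\bN\in x$. Finally, $x\equiv_my$ if and only if $m\bN$ belongs to both $n+x$ and $n+y$ for some $n\in\bN$. So an automorphism of any of the four structures preserves every $\equiv_m$.
\end{proof}

\section{Rigidity under CH}

By Theorem \ref{form}(c), a nontrivial automorphism would lift some $-\chi_\alpha$ to a nonzero real valued homomorphism. To exclude this we solve an infinite system of equations, up to proximality, in a minimal left ideal.

In this section we write $xy$ for $x+y$, but keep the notation $j+x$ for integer translates. Fix a minimal left ideal $M$ of $\beta\bN$ and an idempotent $e\in M$. Then $ye=y$ for $y\in M$, and $G=eM$ is a group with identity $e$. With the action of $\bZ$, $M$ is the universal minimal flow, and its automorphisms are the maps $y\mapsto yg$ for $g\in G$. For $C\subseteq G$ let $\Gamma(C)$ be the closure of $\{(y,yc):y\in M,c\in C\}$ in $M\times M$. Like every closed $\bZ$-invariant subset of $M\times M$, it is invariant under $(y,y')\mapsto(py,py')$ for all $p\in\beta\bN$. We need the basic properties of Ellis' $\tau$-topology.

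\begin{pp}\label{tau}
(\cite{EE}, Chapters 10 and 11; see also \cite{Gl}, Chapter IX)

(a) $C\mapsto\{g\in G:(e,g)\in\Gamma(C)\}$ is the closure operator of a compact $T_1$ topology $\tau$ on $G$, in which left and right translations are homeomorphisms.

(b) Let $B$ be a $\tau$-closed subgroup, and let $B'$ be the intersection of the $\tau$-closures of all $\tau$-neighborhoods of $e$ in $B$. Then $B'$ is a $\tau$-closed normal subgroup of $B$, and $B/B'$ is a compact Hausdorff topological group.
\end{pp}

An element that normalizes $B$ therefore normalizes $B'$, and acts continuously on $B/B'$ by conjugation.

By a {\it factor relation} we mean a closed $\bZ$-invariant equivalence relation $R$ on $M$. Let $A(R)=\{a\in G:(e,a)\in R\}$. For $a\in A(R)$ we have $(y,ya)\in R$ for all $y$. So $A(R)$ is a $\tau$-closed subgroup, and its left cosets are the $R$-classes in $G$. We say that $g\in G$ {\it preserves} $R$ if $(y,y')\in R\Leftrightarrow(yg,y'g)\in R$. These elements form a group, in which $A(R)$ is a normal subgroup.

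Points $y,y'\in M$ are {\it $R$-proximal} if $(py,py')\in R$ for some $p\in\beta\bN$. This depends only on their $R$-classes. By compactness, points that are proximal for each member of a chain of factor relations are proximal for its intersection.

The next lemma adapts an argument from the structure theory of minimal flows of Ellis, Glasner and Shapiro; compare \cite{Gl}, Chapter X.

\begin{lm}\label{prox}
Let $B$ be a $\tau$-closed subgroup with $B'=B$, and let $R$ be a factor relation that is a $G_\delta$ set. Let $z_0,y_1,y_2\in M$ and $p_1,p_2\in e\,\beta\bN$ satisfy $p_iy_i\in p_iz_0B$. Then some point in the closure of $z_0B$ in $M$ is $R$-proximal to both $y_1$ and $y_2$.
\end{lm}

\begin{proof}
Let $Z$ be a minimal nonempty closed subset of the closure of $z_0B$ with $ZB\subseteq Z$. There is a decreasing sequence of open sets $O_k\supseteq R$ whose closures have intersection $R$. By the Baire category theorem it suffices to show that, for all $k$ and $i$, the open set
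$$\{z\in Z:(\exists n\in\bN)\,(n+z,n+y_i)\in O_k\}$$
is dense in $Z$. Write $y=y_i$ and $p=p_i$. Let $V$ be open in $Z$, and $z_1\in V$.

By minimality and compactness, finitely many sets $Vb$ with $b\in B$ cover $Z$. So finitely many right translates of $C=\{c\in B:z_1c\in V\}$ cover $B$. Since $B'=B$, every nonempty $\tau$-open subset of $B$ is dense, and $B$ is not a finite union of proper $\tau$-closed subsets. Hence $C$ is $\tau$-dense in $B$.

We have $(z_0,z_1)\in\Gamma(B)$ and $pz_0,pz_1\in G$. Thus $(e,(pz_0)^{-1}pz_1)\in\Gamma(B)$, so $pz_1\in pz_0B$. It follows that $py=pz_1b$ for some $b\in B$. Applying $x(pz_1)^{-1}p$ to the pair $(z_1,y)$, we see that for each $x\in M$ the pair $(x,xb)$ is in the closure of $\{(n+z_1,n+y):n\in\bN\}$.

As $(e,b)\in\Gamma(C)$, there is a net $(x_\lambda,x_\lambda c_\lambda)\to(e,b)$ with $c_\lambda\in C$. Also $x_\lambda b\to b$. So $(xc,xb)\in O_k$ for some $x\in M$ and $c\in C$. By the previous paragraph, $(n+z_1c,n+y)\in O_k$ for some $n$. Since $z_1c\in V$, we are done.
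\end{proof}

Fix $t\in G$. An {\it $R$-solution} consists of elements $\xi_n\in G$ and $z_n\in M$ ($n\in\omega$) such that $t$ and all $\xi_n$ preserve $R$, and each $z_n$ is $R$-proximal to both $\xi_n$ and $t\xi_{n+1}^3$.

\begin{lm}\label{step}
Let $R$ be a $G_\delta$ factor relation, $(\xi_n,z_n)$ an $R$-solution, and $K\subseteq M$ clopen. There are a $G_\delta$ factor relation $R_1\subseteq R$, for which $K$ is a union of classes, and an $R_1$-solution $(\eta_n,z_n')$ such that $(\xi_n,\eta_n)\in R$ and $(z_n,z_n')\in R$ for all $n$.
\end{lm}

\begin{proof}
Let $A=A(R)$. Multiplying the witnesses of proximality on the left by suitable elements of $G$, we find $p_n,q_n\in e\,\beta\bN$ with
$$p_nz_n=q_nz_n=e,\qquad p_n\xi_n\in A,\qquad q_nt\xi_{n+1}^3\in A.$$
Let $\rho_n=(p_ne)^{-1}q_nt\in G$. Consider the pairs $(B,(\eta_n))$ such that $B$ is a $\tau$-closed subgroup of $A$, $\eta_n\in\xi_nA$, the elements $t$ and $\eta_n$ normalize $B$, and
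\begin{equation}\label{system}
\eta_nB=\rho_n\eta_{n+1}^3B\quad\mbox{for all }n.
\end{equation}
One such pair is $(A,(\xi_n))$. The conditions depend only on the cosets $\eta_nB$, and we order the pairs by inclusion of all these cosets. By $\tau$-compactness every chain has a lower bound. Let $(B,(\eta_n))$ be minimal.

We claim that $B'=B$. The formula
$$f_n(b)=\eta_n^{-1}\rho_n(\eta_{n+1}b)^3=(\eta_n^{-1}\rho_n\eta_{n+1}^3)(\eta_{n+1}^{-2}b\eta_{n+1}^2)(\eta_{n+1}^{-1}b\eta_{n+1})\,b$$
defines a map $B\to B$, which induces a continuous self-map of $B/B'$. Any finite number of the equations $b_nB'=f_n(b_{n+1})B'$ can be solved by downward recursion. Since $B/B'$ is compact Hausdorff, they have a common solution with all $b_n\in B$. Then $(B',(\eta_nb_n))$ is one of our pairs, and minimality gives $B'=B$.

The countable group $H$ generated by $t$ and the elements $\eta_n$ preserves $R$. Let $R_1$ consist of those $(y,y')\in R$ such that $j+yg\in K\Leftrightarrow j+y'g\in K$ for all $j\in\bZ$ and $g\in H$. This is a $G_\delta$ factor relation preserved by $H$, and $K$ is a union of its classes.

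Put $a_n=p_n\eta_n\in A$. Then $p_n(z_na_n)=q_n(z_na_n)=a_n$, and $q_nt\eta_{n+1}^3\in a_nB$ by (\ref{system}). Lemma \ref{prox} gives a point $z_n'$ in the closure of $z_na_nB$ that is $R_1$-proximal to $\eta_n$ and to $t\eta_{n+1}^3$. As $a_nB\subseteq A$ and $R$ is closed, $(z_n,z_n')\in R$.
\end{proof}

\begin{lm}\label{solve}
Assume CH. Let $\alpha\in\bR$, and let $t,\xi\in G$ satisfy $\chi_\alpha(\xi)=\chi_\alpha(t)+3\chi_\alpha(\xi)$. There are $\xi_n\in G$ with $\chi_\alpha(\xi_n)=\chi_\alpha(\xi)$ such that, for every homomorphism $h:\Ns\to\bR$,
$$h(\xi_n)=h(t)+3h(\xi_{n+1})\quad\mbox{for all }n\in\omega.$$
\end{lm}

\begin{proof}
Enumerate the clopen subsets of $M$ as $K_\nu$, $\nu<\omega_1$. We construct decreasing factor relations $R_\nu$ and $R_\nu$-solutions $(\xi_n^\nu,z_n^\nu)$ for $\nu\leq\omega_1$. Each $R_\nu$ with $\nu<\omega_1$ will be a $G_\delta$ set, and all later solutions will be termwise $R_\nu$-equivalent to the $\nu$-th.

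Let $R_0=\{(y,y')\in M\times M:\chi_\alpha(y)=\chi_\alpha(y')\}$ and $\xi_n^0=z_n^0=\xi$. To pass from $\nu$ to $\nu+1$, apply Lemma \ref{step} to $K_\nu$. For a limit $\lambda$ let $R_\lambda=\bigcap_{\nu<\lambda}R_\nu$. By $\tau$-compactness choose $\xi_n^\lambda\in\bigcap_{\nu<\lambda}\xi_n^\nu A(R_\nu)$. By compactness of $M$ choose $z_n^\lambda$ that is $R_\nu$-equivalent to $z_n^\nu$ for all $\nu<\lambda$. Then $\xi_n^\lambda$ preserves each $R_\nu$, and $t(\xi_{n+1}^\lambda)^3\in t(\xi_{n+1}^\nu)^3A(R_\nu)$. So we have an $R_\nu$-solution for every $\nu<\lambda$, and hence an $R_\lambda$-solution.

$R_{\omega_1}$ is the equality relation. If $py=py'$, then $(ep)y=(ep)y'$ and so $h(y)=h(y')$. Thus the elements $\xi_n=\xi_n^{\omega_1}$ satisfy $h(\xi_n)=h(z_n^{\omega_1})=h(t\xi_{n+1}^3)$.
\end{proof}

\begin{te}\label{rigid}
Assume CH. The semigroups $(\beta\bN,+)$ and $(\Ns,+)$ have no automorphisms except the identity. Moreover, every homomorphism from $\Ns$ to $\bZ$ is zero.
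\end{te}

\begin{proof}
Let $\alpha\in\bR$, and let $h:\Ns\to\bR$ be a homomorphism equal to $-\chi_\alpha$ modulo $\bZ$. We show that $h=0$. This gives the first statement by Theorem \ref{form}(c), and the second by taking $\alpha=0$. Since $h(x)=h(exe)$, we have $h[\Ns]=h[G]$. In the same way $\chi_\alpha[\Ns]=\chi_\alpha[G]$.

Suppose that $\alpha$ is irrational. Choose $\xi\in G$ with $\chi_\alpha(\xi)=\frac12+\bZ$, and apply Lemma \ref{solve} with $t=e$. All the numbers $h(\xi_n)=3^{-n}h(\xi_0)$ then lie in $\frac12+\bZ$, which is impossible.

So $\alpha$ is rational, and $h[G]$ is a discrete subgroup of $\bR$. Let $t\in G$ and apply Lemma \ref{solve} with $0$ in place of $\alpha$. We get
$$h(\xi_n)+\tfrac12h(t)=3^{-n}\bigl(h(\xi_0)+\tfrac12h(t)\bigr)\to0,$$
so $\frac12h(t)\in h[G]$. A discrete subgroup of $\bR$ that is closed under halving is trivial.
\end{proof}

\section{Final remarks and questions}

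The step from $\Ns/\bZ$ to $\Ns$ depends on the group of translations. For the discrete group $\bQ$, the semigroup $\beta\bQ$ maps onto the Bohr compactification of $\bQ$, which has a nonzero abstract homomorphism to $\bQ$ vanishing on $\bQ$. If $\kappa$ is the composition, then $x\mapsto\kappa(x)+x$ is a discontinuous automorphism of $\beta\bQ$. In the same way, a nonzero homomorphism $\kappa:\beta\bN\to\bZ$ with $\kappa(1)=0$ would give a nontrivial automorphism of $\beta\bN$. We used CH only to keep the relations in Lemma \ref{solve} of type $G_\delta$, but we were not able to remove it.

\begin{qu}
Is Theorem \ref{rigid} provable in ZFC?
\end{qu}

Our arguments pass repeatedly between $\vp$ and $\vp^{-1}$, so they do not apply to embeddings. In particular they leave open the purely algebraic form of van Douwen's question.

\begin{qu}
Does $\Ns$ have a subsemigroup isomorphic to $(\beta\bN,+)$?
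\end{qu}

Theorem \ref{congr} concerns multiplication and divisibility together with addition. A positive answer to the last question would show that $\widemid$ is preserved by all automorphisms of multiplication alone.

\begin{qu}
Is every automorphism of $(\beta\bN,\cdot)$ induced by a permutation of the primes?
\end{qu}

\begin{thebibliography}{99}

\bibitem{BHK} V. Bergelson, N. Hindman, B. Kra, Iterated spectra of numbers --- elementary, dynamical, and algebraic approaches, Trans. Amer. Math. Soc. 348 (1996), 893--912.

\bibitem{DLM} M. Di Nasso, L. Luperi Baglini, R. Mennuni, M. Pierobon, M. Ragosta, Self-divisible ultrafilters and congruences in $\beta\bZ$, arXiv:2302.09983.

\bibitem{vD} E. K. van Douwen, The \v Cech-Stone compactification of a discrete groupoid, Topology Appl. 39 (1991), 43--60.

\bibitem{EE} D. B. Ellis, R. Ellis, Automorphisms and Equivalence Relations in Topological Dynamics, London Math. Soc. Lecture Note Series 412, Cambridge University Press, 2014.

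\bibitem{Gl} S. Glasner, Proximal Flows, Lecture Notes in Mathematics 517, Springer, 1976.

\bibitem{HS} N. Hindman, D. Strauss, Algebra in the Stone-\v Cech Compactification: Theory and Applications, 2nd edition, De Gruyter, 2012.

\bibitem{HS2} N. Hindman, D. Strauss, Topological and algebraic copies of $\Ns$ in $\Ns$, New York J. Math. 1 (1995), 111--119.

\bibitem{PPS} I. Protasov, J. Pym, D. Strauss, A lemma on extending functions into $F$-spaces and homomorphisms between Stone-\v Cech remainders, Topology Appl. 105 (2000), 209--229.

\bibitem{Ru} W. Rudin, Homogeneity problems in the theory of \v Cech compactifications, Duke Math. J. 23 (1956), 409--419.

\bibitem{So1} B. \v Sobot, Divisibility in the Stone-\v Cech compactification, Rep. Math. Logic 50 (2015), 53--66.

\bibitem{So2} B. \v Sobot, Congruence of ultrafilters, J. Symb. Log. 86 (2021), 746--761; arXiv:2008.02722.

\bibitem{St} D. Strauss, $\Ns$ does not contain an algebraic and topological copy of $\beta\bN$, J. London Math. Soc. 46 (1992), 463--470.

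\end{thebibliography}

\end{document}
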